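\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\T{\mathbb{T}}
\newcommand\CC{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\Y{\mathcal{Y}}
\newcommand\CG{\mathcal{G}}
\newcommand\IP{\mathrm{IP}}
\newcommand\mean{\mathfrak{m}}
\newcommand\one{\mathbf{1}}
\newcommand\EIP{\E_{n\in\IP_N}}
\newcommand\dip{\underline{d}_{\IP_\Phi}}
\newcommand\dd{\,\mathsf{d}}
\DeclareMathOperator{\tr}{tr}

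\begin{document}

\title[Large intersections along $\IP$ sets]{A direct proof of the large intersection property along $\IP$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kra and Shalom on large intersections for three and four term patterns along an $\IP$ with rational spectrum. The proof uses neither nilsystems nor the Host--Kra structure theorem. They are replaced by a random partition of the generators and an elementary rigidity estimate for cocycles over a rotation. The argument removes the coprimality hypothesis from the theorem. It also bypasses a lemma in the original proof, to which we give a counterexample.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Large intersections along an $\IP$}
Furstenberg's multiple recurrence theorem~\cite{F77} has been refined in two directions that concern us here. Furstenberg and Katznelson~\cite{FK85} showed that the common difference of a progression can be found among the finite sums of any given sequence. Bergelson, Host and Kra~\cite{BHK} showed that, for progressions of length three and four, many differences occur almost as often as they would in a random set, and Frantzikinakis~\cite{Fr} extended this to other patterns. Kra and Shalom~\cite[Theorem 1.1]{KS} combined the two directions for sequences with rational spectrum.

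Our purpose is to give a simpler proof of their theorem. We write $d^*$ for upper Banach density, and postpone the other definitions to Section~\ref{sec:IP}.

\begin{theorem}\label{main}
Suppose that the sequence $(n_j)_{j\in\N}$ of natural numbers has rational spectrum and that $\Phi$ is an increasing F\o lner sequence. If $E\subseteq\Z$ has $d^*(E)>0$, if $\ell_1,\ell_2\in\Z$, and if $\varepsilon>0$, then each of the sets
\begin{gather*}
\bigl\{n: d^*\bigl(E\cap(E-\ell_1n)\cap(E-\ell_2n)\bigr)>d^*(E)^3-\varepsilon\bigr\},\\
\bigl\{n: d^*\bigl(E\cap(E-\ell_1n)\cap(E-\ell_2n)\cap(E-(\ell_1+\ell_2)n)\bigr)>d^*(E)^4-\varepsilon\bigr\}
\end{gather*}
has positive lower $\IP$-density $\dip$.
\end{theorem}

In~\cite{KS} the integers $\ell_1,\ell_2$ are assumed to be coprime, which we do not need.

\subsection{The method and earlier work}
The argument in~\cite{KS} develops $\IP$ seminorms and cubic measures, and reduces to nilsystems by the Host--Kra structure theorem~\cite{HK}. It then requires a pointwise theorem on topological models of nilsystems, a limit formula, and an analysis of cocycles of type $2$ for disconnected nilmanifolds. Holikov and Shalom~\cite{HS} have since strengthened the pointwise theorem, while taking the reduction to nilsystems for linear patterns from~\cite{KS}.

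We use none of these ingredients. Beyond textbook analysis and spectral theory, we quote the correspondence principle and the Furstenberg--Zimmer decomposition over a rotation, both stated in Section~\ref{sec:background}. There is a further reason to avoid the reduction in~\cite{KS}. It rests on~\cite[Lemma 4.10]{KS}, which fails for the Thue--Morse system (see Appendix~\ref{appendix}).

The proof has three parts.
\begin{enumerate}[leftmargin=*]
\item In Section~\ref{sec:cubes} we split the generators at random into three classes. The Cauchy--Schwarz inequality then bounds a correlation by an average over cubes. Rational spectrum allows us to make any two vertices of the cube almost independent.
\item In Section~\ref{sec:char} we identify the functions with nonzero cubic average. By almost independence, a cocycle that is fairly close to a scalar multiple of its translate must be very close to one. Induction on the iterate of the cocycle turns this into the structure we need.
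\item In Section~\ref{sec:large} we restrict to times at which the Kronecker factor almost returns to the identity. The three term average becomes the integral of a cube, and the four term average becomes a sum of nonnegative terms.
\end{enumerate}

Several ideas are borrowed. Writing an $\IP$ average of a character as a product, and separating the first generators from the tail, are from~\cite{KS}. Cauchy--Schwarz over a random partition of the coordinates is used for the swap norm of Bhangale, Khot, Liu and Minzer~\cite{BKLM}. The first step of Lemma~\ref{gap} is a standard argument in the study of eigenvalue groups and Jamison sequences (see~\cite{AHL,BG}). The passage to cocycles over the Kronecker factor goes back to Conze and Lesigne~\cite{CL} and to Furstenberg and Weiss~\cite{FW}. The conclusion of Proposition~\ref{rigidity} is a form of the Conze--Lesigne equation, although we reach it by a self-improving estimate, in the spirit of linearity testing~\cite{BLR}. Our treatment of relatively weakly mixing functions is similar to that of~\cite{BFLMR} for integer Cantor sets. The weights on the Kronecker factor, and the symmetry behind positivity for four terms, come from~\cite{BHK,Fr} and are also used in~\cite{KS}.

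\subsection{Open questions}
The spectral gap and the rigidity estimate only require the spectrum to be countable. Rationality is used elsewhere in the proof.

\begin{question}
Does Theorem~\ref{main} hold for every sequence with countable spectrum?
\end{question}

We only treat the correlations needed for Theorem~\ref{main}. In view of Appendix~\ref{appendix}, it would be useful to go further.

\begin{question}
Can the method be extended to prove the characteristic factor statement~\cite[Theorem 4.2]{KS} for patterns of every length?
\end{question}

\section{Background}\label{sec:background}

We write $\T=\R/\Z$ and $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ is the distance from $\theta\in\T$ to $0$. A function is \emph{$1$-bounded} if its modulus is at most $1$.

\subsection{Averages along an $\IP$}\label{sec:IP}
We follow the conventions of~\cite{KS}. For a finite set $I\subseteq\N$, let $\IP_I$ be the multiset of the $2^{|I|}$ sums $\sum_{j\in I}\xi_jn_j$ with $\xi_j\in\{0,1\}$. An \emph{increasing F\o lner sequence} has the form $\Phi_N=[M,a_N]$, with $M$ fixed and $a_N\to\infty$. Counting with multiplicity, the \emph{lower $\IP$-density} of $R\subseteq\Z$ is
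\[
\dip(R)=\liminf_{N\to\infty}\frac{|R\cap\IP_{\Phi_N}|}{|\IP_{\Phi_N}|}.
\]
The sequence $(n_j)_{j\in\N}$ has \emph{rational spectrum} if $\prod_{j=m}^N\frac{1+e(n_j\theta)}2\to0$ as $N\to\infty$, for every $m$ and every irrational $\theta$. As the factors have modulus $|\cos(\pi n_j\theta)|$, this says that
\begin{equation}\label{rational}
Q(\theta):=\sum_{j=1}^\infty\|n_j\theta\|^2=\infty\qquad\text{for every irrational }\theta.
\end{equation}
We assume~\eqref{rational} throughout. It is unaffected by deleting finitely many generators, and so it suffices to consider $\Phi_N=[1,N]$. We abbreviate $\IP_{[1,N]}$ to $\IP_N$.

\subsection{Systems and factors}
Throughout, $(X,\mu,T)$ is an ergodic invertible measure preserving system on a standard probability space, and
\[
Tf=f\circ T,\qquad \Delta_nf=T^nf\cdot\overline f .
\]
The \emph{spectral measure} of a vector $v$ under a unitary operator $U$ is the measure $\beta$ on $\T$ with $\langle U^nv,v\rangle=\int e(n\theta)\dd\beta(\theta)$.

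\begin{theorem}[Correspondence principle, {\cite[Proposition 3.1]{BHK}}]\label{corr}
If $E\subseteq\Z$ has $d^*(E)>0$, then there are an ergodic system and a set $A$ with $\mu(A)=d^*(E)$ such that $d^*\bigl(\bigcap_{m\in I}(E-m)\bigr)\geq\mu\bigl(\bigcap_{m\in I}T^{-m}A\bigr)$ for all finite $I\subseteq\Z$.
\end{theorem}

A \emph{rotation factor} is a factor of the form $z\mapsto z+a$ on a compact metrizable abelian group $W$ with Haar measure. We regard functions on $W$ as functions on $X$. The \emph{Kronecker factor} $Z$ is the rotation factor spanned by the eigenfunctions, and $f\in L^2(Z)$ if and only if $\{T^nf:n\geq0\}$ is precompact. The eigenfunctions whose eigenvalues are roots of unity span a rotation factor $K$. The group $K$ is profinite, so its open subgroups form a base at $0$.

We also recall the Kolmogorov--Riesz criterion: a bounded sequence $(u_n)$ in $L^2(W)$ is precompact if $\sup_n\|u_n(\cdot+y)-u_n\|_2\to0$ as $y\to0$.

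\subsection{Modules and cocycles}
Let $W$ be a rotation factor. A \emph{module} over $W$ is a space $V=\sum_{i=1}^dL^2(W)f_i$, where the column vector $\mathbf f=(f_1,\dots,f_d)$ satisfies
\[
\E(f_i\overline{f_j}\mid W)=\delta_{ij}\qquad\text{and}\qquad T\mathbf f=\rho\,\mathbf f
\]
for a measurable map $\rho\colon W\to U(d)$. By ergodicity $|\mathbf f|^2=d$, so the $f_i$ are bounded. For $n\in\Z$ we have $T^n\mathbf f=\rho_n\mathbf f$, where $\rho_1=\rho$ and
\begin{equation}\label{cocycle}
\rho_{m+n}=\rho_m(\cdot+na)\,\rho_n .
\end{equation}
For a square integrable $d\times d$ matrix valued function $B$ on $W$, set
\[
\tau(B)=\frac1d\int_W\tr B,\qquad \|B\|_2^2=\tau(B^*B),\qquad UB=\rho^{-1}B(\cdot+a)\rho .
\]
The operator $U$ is unitary, and $U^nB=\rho_n^{-1}B(\cdot+na)\rho_n$. The module is \emph{irreducible} if $U$ fixes only the constant scalar matrices. (Otherwise $U$ fixes a nonscalar self-adjoint $B$, whose eigenspaces split $V$ into smaller modules.)

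\begin{theorem}[Furstenberg~\cite{F77}, Zimmer~\cite{Z1,Z2}; see {\cite[Chapter 9]{Gl}}]\label{FZ}
For every rotation factor $W$ there is a factor $\mathcal D$ such that $L^2(\mathcal D)$ is an orthogonal sum of irreducible modules over $W$, and every $g\in L^\infty(\mu)$ with $\E(g\mid\mathcal D)=0$ satisfies
\[
\lim_{L\to\infty}\frac1L\sum_{n=1}^L\|\E(\Delta_ng\mid W)\|_2^2=0 .
\]
\end{theorem}

\section{Cubic averages along an $\IP$}\label{sec:cubes}

\subsection{Random cubes and a spectral gap}
Fix $k\in\{1,2,3\}$ and nonzero integers $b_1,\dots,b_k$.

\begin{definition}[Random cubes]\label{cube}
Partition $\N$ into $J_1,J_2,J_3$ by assigning each index to a class uniformly and independently. For $t\in\N$, let $\zeta_1,\zeta_2,\dots$ be independent of each other and of the partition, each being a sum of $t$ independent copies of $\xi-\xi'$, where $\xi,\xi'$ are independent and uniform on $\{0,1\}$. We let $\nu_N^t$ be the law of $h=(h_1,\dots,h_k)$, where
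\[
h_i=b_i\sum_{j\in J_i,\ j\leq N}\zeta_jn_j .
\]
\end{definition}

By independence,
\begin{equation}\label{fourier}
\E_{h\sim\nu^t_N}\,e(h_1\theta_1+\dots+h_k\theta_k)=\prod_{j\leq N}\frac13\Bigl(3-k+\sum_{i=1}^k\cos^{2t}(\pi b_in_j\theta_i)\Bigr).
\end{equation}
The factors lie in $[0,1]$, so this converges as $N\to\infty$. For each $i$ the limit is at most $\Pi_t(b_i\theta_i)$, where
\begin{equation}\label{Pi}
\Pi_t(\theta):=\prod_{j=1}^\infty\frac{2+\cos^{2t}(\pi n_j\theta)}3\leq\exp\Bigl(-\frac14\sum_{j=1}^\infty\min\bigl(1,t\|n_j\theta\|^2\bigr)\Bigr).
\end{equation}
The inequality follows from $\cos^2(\pi x)\leq e^{-4\|x\|^2}$ and from $1-e^{-4u}\geq\frac34\min(1,u)$ for $u\geq0$. By~\eqref{rational}, $\Pi_t$ vanishes on the irrationals. We upgrade this to a uniform bound.

\begin{lemma}[Spectral gap]\label{gap}
For every $\kappa>0$ there are $t,L\in\N$ with the following property. If $h\sim\nu_N^t$, and $u$ is independent of $h$ and uniform on $\{1,\dots,L\}^k$, then
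\[
\lim_{N\to\infty}\bigl|\E\, e\bigl(v\cdot(h+u)\,\theta\bigr)\bigr|\leq\kappa
\]
for all nonzero $v\in\{-1,0,1\}^k$ and all nonzero $\theta\in\T$.
\end{lemma}

\begin{proof}
First, there is $\delta\in(0,\frac14)$ such that
\begin{equation}\label{discrete}
0<\|\theta\|\leq\delta\quad\Longrightarrow\quad Q(\theta)>\delta .
\end{equation}
If not, choose reals $\theta_i\in(0,\frac13)$ with $\theta_{i+1}<\theta_i/3$ and $Q(\theta_i)\leq4^{-i}$. Since $\sqrt Q$ is subadditive and lower semicontinuous, $Q\leq1$ at each of the uncountably many subsums of $\sum_i\theta_i$. This contradicts~\eqref{rational}.

Choose $m\in\N$ with $e^{-m/4}\leq\kappa$, and suppose that $\Pi_t(\theta)>\kappa$. By~\eqref{Pi}, at most $m$ indices satisfy $t\|n_j\theta\|^2\geq1$, and the others contribute at most $m/t$ to $Q(\theta)$. Dirichlet's simultaneous approximation theorem gives $1\leq q\leq q_0$, where $q_0$ depends only on $m$ and $\delta$, such that the exceptional indices contribute at most $\delta/2$ to $Q(q\theta)$. Fixing $t\geq2q_0^2m/\delta$, we get
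\[
Q(q\theta)\leq\delta/2+q_0^2m/t\leq\delta .
\]
By~\eqref{discrete}, this is impossible when $0<\|\theta\|\leq\delta/q_0$. Hence $\Pi_t(\theta)\leq\kappa$ for all such $\theta$.

If $v_i\neq0$, the limit in the statement is at most $\Pi_t(b_i\theta)\,\bigl|\frac1L\sum_{l=1}^Le(l\theta)\bigr|$. The first factor is at most $\kappa$ on a punctured neighborhood of $0$. For large $L$, the second is at most $\kappa$ at all other nonzero $\theta$.
\end{proof}

\subsection{Control of correlations}
For $\epsilon\in\{0,1\}^k$, let $\mathcal C_\epsilon$ be complex conjugation (entrywise on vectors and matrices) if $\epsilon$ has an odd number of zeros, and the identity otherwise. For $h\in\Z^k$, write
\[
\Delta_hf=\Delta_{h_1}\cdots\Delta_{h_k}f=\prod_{\epsilon}\mathcal C_\epsilon T^{\epsilon\cdot h}f .
\]
Once the partition is fixed, $h_1,\dots,h_k$ are independent. Averaging over just one of them gives
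\begin{equation}\label{onevar}
\E_{h_i}\int\Delta_hf\dd\mu=\int_\T\ \prod_{j\in J_i,\ j\leq N}\cos^{2t}(\pi b_in_j\theta)\dd\beta(\theta),
\end{equation}
where $\beta$ is the spectral measure of the derivative of $f$ in the other $k-1$ directions. Thus the average is nonnegative, and it can only increase when indices are omitted from the sum defining $h_i$. In particular, for $f\in L^\infty(\mu)$ we can define the \emph{cubic average} as the decreasing limit
\[
[f]_k=\lim_{N\to\infty}\E_{h\sim\nu^1_N}\int\Delta_hf\dd\mu .
\]
If $f$ is $1$-bounded, then $\beta$ has mass at most $1$. Applying Jensen's inequality to~\eqref{onevar} for each $i$ in turn, and then to the average over partitions, we obtain
\begin{equation}\label{jensen}
\E_{h\sim\nu^t_N}\int\Delta_hf\dd\mu\geq[f]_k^{\,t^k}\qquad\text{for all }t,N\in\N.
\end{equation}

\begin{lemma}\label{CS}
Let $k\in\{2,3\}$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
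\item\label{control} If $f_0,\dots,f_k$ are $1$-bounded, $\ell_0,\dots,\ell_k$ are distinct integers, and $b_i=\ell_0-\ell_i$, then for every $\theta\in\T$,
\[
\limsup_{N\to\infty}\Bigl|\EIP\, e(n\theta)\int\prod_{i=0}^kT^{\ell_in}f_i\dd\mu\Bigr|^{2^k}\leq[f_0]_k .
\]
\item\label{dual} For every $1$-bounded $f$ there is a $1$-bounded $D$ such that $\langle f,D\rangle=[f]_k$ and such that $D$ is orthogonal to every $g\in L^\infty(\mu)$ with $[g]_k=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the partition. Let $m_i$ be uniform on $\IP_{J_i\cap[1,N]}$, independently for $i=1,2,3$. For $i\leq k$ set $u_i=b_im_i$, and let $u'$ be an independent copy of $u=(u_1,\dots,u_k)$. Then $u-u'$ has the law of $h\sim\nu_N^1$ conditioned on the partition. If each $G_i(x,u)$ is $1$-bounded and does not depend on $u_i$, then for bounded $g$,
\begin{equation}\label{box}
\Bigl|\E_u\int T^{u_1+\dots+u_k}g\cdot\prod_{i=1}^kG_i\dd\mu\Bigr|^{2^k}\leq\E_{u,u'}\int\Delta_{u-u'}g\dd\mu .
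\end{equation}
This is the usual box inequality: the $i$th of $k$ applications of Cauchy--Schwarz duplicates $u_i$ and removes the copies of $G_i$.

For~\ref{control}, write $n=m_1+m_2+m_3$ and compose the integrand with $T^{-\sum_{i=1}^k\ell_im_i}$. If $k=2$, also condition on $m_3$ and compose with $T^{-\ell_0m_3}$. The term with $f_0$ becomes $T^{u_1+\dots+u_k}f_0$, and for $i\geq1$ the term with $f_i$ does not depend on $m_i$. Moreover, $e(n\theta)$ is a product of functions of one variable. Apply~\eqref{box} and average over partitions.

For~\ref{dual}, let $\one=(1,\dots,1)$ and define $D_N$ by
\[
\overline{D_N}=\E_{h\sim\nu^1_N}\prod_{\epsilon\neq\one}\mathcal C_\epsilon T^{(\epsilon-\one)\cdot h}f .
\]
Then $\langle f,D_N\rangle\to[f]_k$. In $\langle g,D_N\rangle$, write $h=u-u'$ and compose with $T^{u_1+\dots+u_k}$. The factor indexed by $\epsilon$ then does not depend on $u_i$ when $\epsilon_i=0$. By~\eqref{box}, $\limsup_N|\langle g,D_N\rangle|^{2^k}\leq[g]_k$. Take $D$ to be a weak limit point of $(D_N)$.
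\end{proof}

\section{Characteristic factors}\label{sec:char}

\subsection{The factors}
Let $a$ be the rotation on $Z$. For a sequence $(x_n)_{n\geq0}$ of numbers or of elements of $L^2(\mu)$, we say that $x_n\to x$ \emph{as $na\to0$} if, for every $\varepsilon>0$, there is a neighborhood $O$ of $0$ in $Z$ such that $x_n$ is within $\varepsilon$ of $x$ whenever $na\in O$. For example, $T^nf\to f$ as $na\to0$ for each $f\in L^2(Z)$.

\begin{definition}
Let $\CG$ be the multiplicative group of functions $\phi$ on $X$ of modulus $1$ such that $\Delta_1\phi$ is $Z$-measurable and $\Delta_n^3\phi\to1$ as $na\to0$. It contains the group $\CG_0$ of all $Z$-measurable functions of modulus $1$. Set $\Y_1=K$ and $\Y_2=Z$, and let $\Y_3$ be the factor generated by $\CG$.
\end{definition}

\begin{theorem}[Characteristic factors for cubic averages]\label{char}
For every sequence with rational spectrum, $k\in\{1,2,3\}$, nonzero integers $b_1,\dots,b_k$, and $1$-bounded $f$, we have $[f]_k\leq\|\E(f\mid\Y_k)\|_2$.
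\end{theorem}

\subsection{Rigidity of cocycles}
The next proposition is the main step in the proof.

\begin{proposition}\label{rigidity}
Let $\mathbf f=(f_1,\dots,f_d)$ and $\rho$ define an irreducible module over a rotation factor $W$, and let $k\in\{2,3\}$. If $[f_i]_k>0$ for some $i$, then the quantities
\[
r_n(y)=\min_{c\in\CC,\ |c|=1}\|\rho_n(\cdot+y)-c\rho_n\|_2
\]
satisfy $\sup_{n\geq0}r_n(y)\to0$ as $y\to0$ in $W$.
\end{proposition}

\begin{proof}
Here $a$ denotes the rotation on $W$. Take $t$ and $L$ from Lemma~\ref{gap} with $\kappa=10^{-6}$, and let $\mathcal H=L^2\bigl(W,\bigotimes_{\epsilon\in\{0,1\}^k}\CC^d\bigr)$.

For $s\in W^k$ and a bounded matrix valued function $B$ on $W$, let $B^{\epsilon,s}$ be the operator on $\mathcal H$ that, at the point $z$, applies $\mathcal C_\epsilon B(z+\epsilon\cdot s)$ to the tensor factor indexed by $\epsilon$. The map $B\mapsto B^{\epsilon,s}$ is real linear and respects products and adjoints, and operators with different $\epsilon$ commute. Set
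\[
B^{[s]}=\prod_\epsilon B^{\epsilon,s},\qquad I_s=\{F\in\mathcal H:F(\cdot+a)=\rho^{[s]}F\},\qquad S=\{s:I_s\neq0\}.
\]
By ergodicity, pointwise inner products of elements of $I_s$ are constant. So these elements are bounded and $\dim I_s<\infty$.

\medskip\noindent\emph{Step 1: the set $S$ has positive measure.}
By~\eqref{fourier}, for $h\sim\nu_N^t$ the law of $ha=(h_1a,\dots,h_ka)$ converges weakly to a probability measure $\sigma$ on $W^k$. We show that $\sigma(S)>0$.

The projection $P_s$ onto $I_s$ is the limit of the ergodic averages of the unitary operator $F\mapsto(\rho^{[s]})^{-1}F(\cdot+a)$, which is strongly continuous in $s$. Hence $P_s$ is Borel in $s$. Also $\|P_sF\|$ is the infimum of the norms of the ergodic averages of $F$, and so it is upper semicontinuous in $s$.

Let $\mathbf g=\mathbf f/\sqrt d$, and let $F_0\in\mathcal H$ be the constant function equal to the tensor power of the $i$th basis vector. The function $\E\bigl(\bigotimes_\epsilon\mathcal C_\epsilon T^{\epsilon\cdot h}\mathbf g\mid W\bigr)$ lies in $I_{ha}$ and has norm at most $1$. Its inner product with $F_0$ is $\int\Delta_hg_i\dd\mu$, which therefore has modulus at most $\|P_{ha}F_0\|$. By semicontinuity and~\eqref{jensen},
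\[
\int\|P_sF_0\|\dd\sigma(s)\geq\limsup_{N\to\infty}\E_{h\sim\nu_N^t}\|P_{ha}F_0\|\geq[g_i]_k^{\,t^k}>0 .
\]

\medskip\noindent\emph{Step 2: the vertices are almost pairwise independent.}
For $s\in S$ and an operator $\Xi$ on $\mathcal H$, let $\omega_s(\Xi)=\tr(\Xi P_s)/\tr P_s$. This is the average of $\langle\Xi F,F\rangle$ over any orthonormal basis of $I_s$. Inside $\omega_s$, we abbreviate $B^{\epsilon,s}$ to $B^\epsilon$.

Let $\epsilon\neq\epsilon'$. The change of variables $z\mapsto z+a$ and the definition of $I_s$ give
\begin{equation}\label{diag}
\omega_s(B^\epsilon C^{\epsilon'})=\omega_s\bigl((UB)^\epsilon(UC)^{\epsilon'}\bigr).
\end{equation}
By irreducibility, the ergodic averages of $U^nB$ converge in $L^2$ to the scalar $\tau(B)$. Taking $C=1$ in~\eqref{diag}, we get
\begin{equation}\label{marginal}
\omega_s(B^\epsilon)=\tau(B)\qquad\text{whenever }\tau(B)\in\R .
\end{equation}
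For $h\in\Z^k$, the identity~\eqref{cocycle} shows that the unitary operator $\Theta=\prod_\epsilon(\rho_{\epsilon\cdot h})^{\epsilon,s}$ maps $I_s$ onto $I_{s+ha}$. It also satisfies $\Theta^{-1}B^{\epsilon,s+ha}\Theta=(U^{\epsilon\cdot h}B)^{\epsilon,s}$. Therefore $S+ha=S$ and, using~\eqref{diag},
\begin{equation}\label{equiv}
\omega_{s+ha}(B^\epsilon C^{\epsilon'})=\omega_s\bigl((U^{(\epsilon-\epsilon')\cdot h}B)^\epsilon\, C^{\epsilon'}\bigr).
\end{equation}

Let $\sigma'$ be the law of $s+ua$, where $s\sim\sigma$ and $u$ is independent of $s$ and uniform on $\{1,\dots,L\}^k$. Then $\sigma'(S)=\sigma(S)>0$. For a bounded Borel family $\Xi=(\Xi_s)$ of operators, define
\[
\omega(\Xi)=\frac1{\sigma'(S)}\int_S\omega_s(\Xi_s)\dd\sigma'(s),\qquad\|\Xi\|_\omega=\omega(\Xi^*\Xi)^{1/2}.
\]
The seminorm $\|\cdot\|_\omega$ is invariant under left multiplication by unitaries. We claim that if $\tau(B)$ and $\tau(C)$ are real, then
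\begin{equation}\label{indep}
\bigl|\omega(B^\epsilon C^{\epsilon'})-\tau(B)\tau(C)\bigr|\leq\kappa\|B\|_2\|C\|_2 .
\end{equation}

By~\eqref{marginal}, we can subtract $\tau(B)$ from $B$ and assume that $\tau(B)=0$. Fix $M$. Separating the indices $j\leq M$ from the others shows that $\sigma'$ is the law of $s'+(h+u)a$, where $h\sim\nu_M^t$, $u$, and $s'\in W^k$ are independent. This point lies in $S$ exactly when $s'$ does. So by~\eqref{equiv}, $\omega(B^\epsilon C^{\epsilon'})$ is an average of the numbers $\omega_{s'}(B_M^\epsilon C^{\epsilon'})$, where
\[
B_M=\E_{h,u}\,U^{(\epsilon-\epsilon')\cdot(h+u)}B .
\]
By Cauchy--Schwarz and~\eqref{marginal}, these numbers have modulus at most $\|B_M\|_2\|C\|_2$. The spectral measure of $B$ under $U$ has no atom at $0$, and so Lemma~\ref{gap} gives $\lim_M\|B_M\|_2\leq\kappa\|B\|_2$. This proves~\eqref{indep}.

\medskip\noindent\emph{Step 3: a self-improving estimate.}
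Let $w\colon W\to U(d)$ be measurable and let $r=\min_{|c|=1}\|w-c\|_2$. We claim that
\begin{equation}\label{local}
r\leq\tfrac1{100}\quad\Longrightarrow\quad r\leq2\Bigl\|\prod_\epsilon w^\epsilon-1\Bigr\|_\omega .
\end{equation}
Half of the vertices are conjugated, so multiplying $w$ by a scalar of modulus $1$ does not change the product. We can thus assume that $\tau(w)\geq0$. Then $B=w-1$ has $\tau(B)\in\R$, $\|B\|_2=r$, and $\|B^*B\|_2\leq2r$. By~\eqref{marginal} and~\eqref{indep}, for $\epsilon\neq\epsilon'$,
\[
\Bigl\|\sum_\epsilon B^\epsilon\Bigr\|_\omega^2\geq(2^k-4^k\kappa)r^2\geq r^2,\qquad
\|B^\epsilon B^{\epsilon'}\|_\omega^2=\omega\bigl((B^*B)^\epsilon(B^*B)^{\epsilon'}\bigr)\leq r^4+4\kappa r^2 .
\]
Ordering the vertices and telescoping twice gives
\[
\prod_\epsilon w^\epsilon-1=\sum_\epsilon B^\epsilon+\sum_{\epsilon<\epsilon'}\Bigl(\prod_{\epsilon''<\epsilon}w^{\epsilon''}\Bigr)B^\epsilon B^{\epsilon'} .
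\]
The last sum has at most $28$ terms, so its seminorm is at most $28r\sqrt{r^2+4\kappa}\leq r/2$. This proves~\eqref{local}.

\medskip\noindent\emph{Step 4: induction on $n$.}
We apply~\eqref{local} to $w=\rho_n^{-1}\rho_n(\cdot+y)$, for which $r=r_n(y)$. If $F\in I_s$, then
\[
\rho_n^{[s]}F=F(\cdot+na)\qquad\text{and}\qquad \rho_n(\cdot+y)^{[s]}F(\cdot+y)=F(\cdot+y+na).
\]
It follows that $\|w^{[s]}F-F\|\leq2\|F(\cdot+y)-F\|$. Let $\alpha(y)$ be the seminorm $\|\cdot\|_\omega$ of the operator $F\mapsto F(\cdot+y)-F$. It does not depend on $n$, and it tends to $0$ with $y$ by dominated convergence. We have shown that
\[
r_n(y)\leq\tfrac1{100}\quad\Longrightarrow\quad r_n(y)\leq4\alpha(y).
\]
On the other hand, $r_0(y)=0$, and $r_{n+1}(y)\leq r_n(y)+r_1(y)$ by~\eqref{cocycle}. For $y$ close to $0$ we have $r_1(y)+4\alpha(y)\leq\frac1{100}$, and then induction gives $r_n(y)\leq4\alpha(y)$ for all $n\geq0$.
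\end{proof}

\subsection{Identifying the factors}

\begin{lemma}\label{identify}
In the setting of Proposition~\ref{rigidity}, if $W=\Y_{k-1}$, then the module is contained in $L^2(\Y_k)$.
\end{lemma}

\begin{proof}
Suppose that $k=2$, so that $W=K$. Given $0<\varepsilon<\frac1{32}$, choose an open subgroup $H$ such that $\sup_nr_n(y)\leq\varepsilon$ and $\|\rho(\cdot+y)-\rho\|_2\leq\varepsilon$ for all $y\in H$. Set $p_n=\sup_{y\in H}\|\rho_n(\cdot+y)-\rho_n\|_2$. Then $p_0=0$ and $p_{n+1}\leq p_n+\varepsilon$.

Assume that $p_n\leq\frac14$, let $y\in H$, and let $c$ attain the minimum in $r_n(y)$. Then $|c-1|\leq p_n+\varepsilon\leq\frac12$, so $|c+1|\geq\frac32$. Since $\|\rho_n(\cdot+2y)-c^2\rho_n\|_2\leq2\varepsilon$ and $2y\in H$, we also have $|c^2-1|\leq p_n+2\varepsilon$. Hence $|c-1|\leq\frac23(p_n+2\varepsilon)$. Taking the supremum over $y$ gives $p_n\leq\frac23(p_n+2\varepsilon)+\varepsilon$, that is, $p_n\leq7\varepsilon$. By induction, $p_n\leq7\varepsilon$ for all $n\geq0$. Thus $(\rho_n)_{n\geq0}$ is precompact, and so is $(T^n\mathbf f)_{n\geq0}$. Every $f_i$ is therefore $Z$-measurable.

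Suppose now that $k=3$, so that $W=Z$. The scalar $c$ cancels in $\rho_n\otimes\overline{\rho_n}$, and so this sequence is precompact. Hence each $f_i\overline{f_j}$ has precompact orbit, and $f_i\overline{f_j}=\E(f_i\overline{f_j}\mid Z)=\delta_{ij}$. This forces $d=1$, $|f_1|=1$ and $\rho_n=\Delta_nf_1$. Now $\Delta_n^2f_1=\rho_n(\cdot+na)\overline{\rho_n}$ is within $r_n(na)$ of a constant of modulus $1$. Thus $\|\Delta_n^3f_1-1\|_2\leq2r_n(na)$, and $f_1\in\CG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
We use induction on $k$. If $\beta$ is the spectral measure of $f$, then
\[
[f]_1=\int\Pi_1(b_1\theta)\dd\beta(\theta)\leq\beta(\Q/\Z)=\|\E(f\mid K)\|_2^2\leq\|\E(f\mid K)\|_2 .
\]

Let $k\in\{2,3\}$, and take $\mathcal D$ from Theorem~\ref{FZ} with $W=\Y_{k-1}$. We first check that $[g]_k=0$ whenever $g$ is $1$-bounded and $\E(g\mid\mathcal D)=0$. Omit the indices $j>M$ from $h_k$, and the indices $j\leq M$ from $h_1,\dots,h_{k-1}$. By~\eqref{onevar} this can only increase the average, and it makes $h_k$ independent of the other coordinates. The induction hypothesis for the sequence $(n_j)_{j>M}$, followed by Cauchy--Schwarz, gives
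\[
[g]_k^2\leq\E_{h\sim\nu_M^1}\|\E(\Delta_{h_k}g\mid W)\|_2^2 .
\]
We have $\|\E(\Delta_ng\mid W)\|_2^2=\int e(n\theta)\dd\beta'(\theta)$, where $\beta'$ is the spectral measure of $g\otimes\overline g$ on the relatively independent product $X\times_WX$. By Theorem~\ref{FZ} and Wiener's lemma, $\beta'$ has no atoms. Letting $M\to\infty$, we obtain $[g]_k^2\leq\int\Pi_1(b_k\theta)\dd\beta'(\theta)=0$.

It follows that the function $D$ associated to $f$ by Lemma~\ref{CS}\ref{dual} lies in $L^2(\mathcal D)$. Let $V=\sum_iL^2(W)f_i$ be one of the irreducible summands of $L^2(\mathcal D)$, and suppose that $V\not\subseteq L^2(\Y_k)$. By Lemma~\ref{identify}, $[f_i]_k=0$ for all $i$. Since $k\geq2$, we have $\Delta_h(\gamma f_i)=\Delta_hf_i$ for every character $\gamma$ of $W$, and so $[\gamma f_i]_k=0$. The functions $\gamma f_i$ span $V$, and hence $D\perp V$. We conclude that $D\in L^2(\Y_k)$, and
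\[
[f]_k=\langle f,D\rangle=\langle\E(f\mid\Y_k),D\rangle\leq\|\E(f\mid\Y_k)\|_2 .\qedhere
\]
\end{proof}

\section{The large intersection property}\label{sec:large}

\subsection{Localizing on the Kronecker factor}
In this section $a$ is the rotation on $Z$. A \emph{mean} is a positive linear functional $\mean$ on bounded sequences $(x_n)_{n\geq0}$ with $\mean(1)=1$.

\begin{lemma}\label{mean}
If $\liminf_N\EIP\one_R(n)=0$, then there is a mean $\mean$ such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item\label{m1} $\mean(\one_R)=0$;
\item\label{m2} $\mean(x_n)=0$ if $x_n\to0$ as $na\to0$;
\item\label{m3} $\mean(x_n)=0$ if $\lim_N\EIP\, e(n\theta)x_n=0$ for all $\theta\in\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\geq0$ be continuous on $Z$, with $\eta(0)>0$. We claim that $\liminf_N\EIP\eta(na)>0$. For $\theta\in\T$, rational spectrum implies that either $Q(\theta)=\infty$ or $n_j\theta=0$ for all large $j$. Accordingly,
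\[
\lim_{M\to\infty}\lim_{N\to\infty}\prod_{M<j\leq N}\frac{1+e(n_j\theta)}2
\]
is $0$ or $1$, and it is the indicator function of a subgroup of $\T$. Thus, in this iterated limit, the law of $na$ for $n$ uniform on $\IP_{(M,N]}$ converges to the Haar measure of a closed subgroup of $Z$. The integral of $\eta$ against that measure is positive. The claim follows, because $\IP_{(M,N]}$ makes up a proportion $2^{-M}$ of $\IP_N$.

Let $\mean_\eta$ be a weak-$*$ limit point of the means
\[
(x_n)\mapsto\frac{\EIP\eta(na)x_n}{\EIP\eta(na)},
\]
along a sequence of $N$ for which $\EIP\one_R(n)\to0$. It satisfies~\ref{m1}. It also satisfies~\ref{m3}, since $\eta$ is a uniform limit of linear combinations of characters. Take $\mean$ to be a limit point of $\mean_\eta$ as the support of $\eta$ shrinks to $\{0\}$.
\end{proof}

In the next two subsections, $\mean$ is any mean satisfying~\ref{m2} and~\ref{m3}. For $k\in\{2,3\}$, distinct integers $\ell_0,\dots,\ell_k$, and bounded functions $f_0,\dots,f_k$, set
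\[
\Lambda(f_0,\dots,f_k)=\mean\Bigl(\int\prod_{i=0}^kT^{\ell_in}f_i\dd\mu\Bigr).
\]
By Lemma~\ref{CS}\ref{control}, Theorem~\ref{char} and~\ref{m3}, this vanishes if $\E(f_0\mid\Y_k)=0$, and by symmetry the same holds for each $f_i$. So $\Lambda$ is unchanged when every $f_i$ is replaced by $\E(f_i\mid\Y_k)$.

\subsection{Three terms}
For $k=2$, property~\ref{m2} now gives
\begin{equation}\label{three}
\Lambda(f_0,f_1,f_2)=\int\E(f_0\mid Z)\,\E(f_1\mid Z)\,\E(f_2\mid Z)\dd\mu .
\end{equation}
In particular, $\Lambda(\one_A,\one_A,\one_A)\geq\mu(A)^3$ by Jensen's inequality.

\subsection{Four terms}

\begin{proposition}\label{four}
If $\ell_0=0$, $\ell_1$, $\ell_2$ and $\ell_3=\ell_1+\ell_2$ are distinct, then $\Lambda(f,f,f,f)\geq\bigl(\int f\dd\mu\bigr)^4$ for every real $f\in L^\infty(\mu)$.
\end{proposition}

\begin{proof}
Write the group $\Gamma=\CG/\CG_0$ additively. We start with three observations about a function $\phi\in\CG$.

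First, $\overline\phi\cdot\E(\phi\mid Z)$ is invariant, because $\Delta_1\phi$ is $Z$-measurable. It is therefore constant, and so $\E(\phi\mid Z)=0$ unless $\phi\in\CG_0$.

Second, for $\ell\in\Z$ we have $x^\ell\equiv1+\ell(x-1)+\binom\ell2(x-1)^2$ modulo $(x-1)^3$ in $\Z[x,x^{-1}]$. Letting $x$ act on $\CG$ as $T^n$, we obtain
\begin{equation}\label{newton}
T^{\ell n}\phi-\phi\,(\Delta_n\phi)^\ell\,(\Delta_n^2\phi)^{\binom\ell2}\to0\qquad\text{as }na\to0 .
\end{equation}

Third, suppose that $\phi^q\in\CG_0$ for some $q\in\N$. As $q$ divides both $2q$ and $\binom{2q}2$, it follows from~\eqref{newton} that $T^{2qn}\phi\to\phi$ as $na\to0$. Applying~\eqref{three} to $\overline\phi,\phi,1$, with multipliers $0,2q,1$, gives $\|\E(\phi\mid Z)\|_2=1$. Thus $\phi\in\CG_0$, and $\Gamma$ is torsion free.

Now let $\phi_0,\dots,\phi_3\in\CG$ have classes $\chi_0,\dots,\chi_3\in\Gamma$, and set $\psi_j=\prod_i\phi_i^{\binom{\ell_i}j}$ for $j=0,1,2$. By~\eqref{newton}, in computing $\Lambda(\phi_0,\dots,\phi_3)$ we can replace $\prod_iT^{\ell_in}\phi_i$ by
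\[
\psi_0\cdot\Delta_n\psi_1\cdot\Delta_n^2\psi_2=(\psi_0\psi_1^{-1}\psi_2)\cdot T^n(\psi_1\psi_2^{-2})\cdot T^{2n}\psi_2 .
\]
This has only three terms. By~\eqref{three} and the first observation, $\Lambda(\phi_0,\dots,\phi_3)$ equals $\int\phi_0\phi_1\phi_2\phi_3\dd\mu$ if $\psi_0,\psi_1,\psi_2\in\CG_0$, and is $0$ otherwise. Since $\Gamma$ is torsion free, the condition says that $\sum_ip(\ell_i)\chi_i=0$ for the three polynomials $p(x)=x(\ell_3-x)$, $1$, and $x$. Equivalently,
\begin{equation}\label{relations}
\chi_2=-\chi_1,\qquad\chi_3=-\chi_0,\qquad(\ell_1+\ell_2)\chi_0=(\ell_1-\ell_2)\chi_1 .
\end{equation}

Suppose that $f$ is real and lies in the linear span of $\CG$. Grouping terms by class, write $f$ as a finite sum $\sum_{\chi\in\Gamma}g_\chi$. Different classes are orthogonal by the first observation, so $g_{-\chi}=\overline{g_\chi}$ and $\int g_0\dd\mu=\int f\dd\mu$. Summing over the solutions of~\eqref{relations},
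\[
\Lambda(f,f,f,f)=\sum\int|g_{\chi_0}|^2|g_{\chi_1}|^2\dd\mu\geq\int|g_0|^4\dd\mu\geq\Bigl(\int f\dd\mu\Bigr)^4 .
\]
The span of $\CG$ is a unital algebra of bounded functions that is closed under conjugation, and so it is dense in $L^4(\Y_3)$. By H\"older's inequality, $\Lambda$ is continuous for the $L^4$ norm. The bound therefore holds for all real $f\in L^\infty(\Y_3)$, and the general case follows on replacing $f$ by $\E(f\mid\Y_3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the system and the set $A$ from Theorem~\ref{corr}. Set $\ell_0=0$ and $\ell_3=\ell_1+\ell_2$, let $k\in\{2,3\}$, and put $x_n=\mu\bigl(\bigcap_{i=0}^kT^{-\ell_in}A\bigr)$. It suffices to show that
\[
R=\{n:x_n>\mu(A)^{k+1}-\varepsilon\}
\]
satisfies $\liminf_N\EIP\one_R(n)>0$. If it does not, the mean given by Lemma~\ref{mean} has $\mean(x_n)\leq\mu(A)^{k+1}-\varepsilon$.

If $\ell_0,\dots,\ell_k$ take four distinct values, this contradicts Proposition~\ref{four}. Otherwise they lie in a set of three distinct integers, and~\eqref{three} gives $\mean(x_n)\geq\mu(A)^3\geq\mu(A)^{k+1}$, again a contradiction.
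\end{proof}

\appendix
\section{On the rational cubic measures}\label{appendix}

This appendix is not used in the proof, and its numbering refers to the June 2025 version of~\cite{KS}. There, $\tilde\mu^{[0]}=\mu$, and $\tilde\mu^{[k+1]}$ is the relatively independent self-joining of $\tilde\mu^{[k]}$ over its rational Kronecker factor. Lemma 4.10 of that paper asserts that, for $k\geq2$, the integral of the $2^k$-fold tensor product of $f$ (with alternating conjugations) against $\tilde\mu^{[k]}$ vanishes whenever the Host--Kra seminorm $\|f\|_{U^k}$ does.

Consider the Thue--Morse system. It is an ergodic extension $T(z,u)=(z+1,\rho(z)u)$ of the dyadic odometer $K$ by the group $\{\pm1\}$, and its Kronecker factor is $K$ (see~\cite{Ke}). The function $f(z,u)=u$ is orthogonal to $L^2(K)$, so $\|f\|_{U^2}=0$. However, $\tilde\mu^{[1]}=\mu\times_K\mu$, and $f\otimes f$ is invariant under $T\times T$ for this measure, because $\rho^2=1$. Hence
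\[
\int f\otimes f\otimes f\otimes f\dd\tilde\mu^{[2]}=\int(f\otimes f)^2\dd\tilde\mu^{[1]}=1 .
\]
Thus these measures do not rule out compact extensions of an odometer. In our proof, that is done by Proposition~\ref{rigidity} and Lemma~\ref{identify}.

\end{document}
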